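\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\sm}{\smallsetminus}
\newcommand{\es}{\emptyset}
\newcommand{\sub}{\subseteq}

\title{Forcing $k$-blocks without tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A \emph{$k$-block} is a set of $k$ or more vertices of a graph, maximal with the property that deleting fewer than $k$ vertices never separates two of its members. Carmesin, Diestel, Hamann and Hundertmark used lean tree-decompositions to show that average degree $3k$ forces a $(k+1)$-block.

We prove this, with $3k-1$ in place of $3k$, by listing the vertices greedily and counting edges. We also give direct proofs of their minimum degree theorems.
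\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{$(<k)$-inseparable} if it has size at least $k$ and no two of its elements are separated in $G$ by fewer than $k$ other vertices. The maximal such sets are the \emph{$k$-blocks} of~$G$.

Mader~\cite{Mader72} showed that average degree $4k$ forces a $(k+1)$-connected subgraph, and with it a $(k+1)$-block. For subgraphs the constant $4$ has since been lowered to $3.109$ by Krone~\cite{Krone}, and Mader's conjecture that it can be lowered to $3$ is open. For blocks, the constant $3$ was reached by Carmesin, Diestel, Hamann and Hundertmark~\cite[Theorem~5.2]{CDHH}: every graph $G$ with $d(G)\ge 3k$ has a $(k+1)$-block of size at least $\delta(G)+1-k$.

Their proof passes to a minimal dense subgraph and examines a leaf of a $k$-lean tree-decomposition of it. The existence of such a decomposition is the hard step. It is obtained by adapting the proof that Bellenbaum and Diestel~\cite{BD} gave for a theorem of Thomas~\cite{Thomas}, which combines Menger's theorem with a lexicographic optimization over tree-decompositions. The minimum degree theorems of~\cite{CDHH}, and the later work of Wei{\ss}auer~\cite{W}, depend on the same tool.

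Our aim is to prove the average degree theorem from first principles. We list the vertices in a maximum adjacency ordering, and cut the list in front of every vertex that has at most $k$ earlier neighbours. A short induction shows that no set of at most $k$ vertices separates any of the resulting segments. If all the segments are short, then $G$ has few edges. There is nothing else to the proof.

Maximum adjacency orderings are the maximum cardinality searches of Tarjan and Yannakakis~\cite{TY}. Their relevance to vertex connectivity was found by Nagamochi and Ibaraki~\cite{NI}; see also Frank, Ibaraki and Nagamochi~\cite{FIN}. The work closest to ours is that of Henzinger~\cite{H}, who showed that the last $\delta(G)+1-k$ vertices of such an ordering are pairwise joined by $k+1$ independent paths. This was generalized by Nagamochi~\cite{N} and made constructive by Prei{\ss}er and Schmidt~\cite{PS}. Our lemma on segments belongs to this theory, and although we prove it in full we do not claim it as new. What we add is the count over all the segments, which turns a tool for minimum degree into one for average degree.

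One clause of \cite[Theorem~5.2]{CDHH} needs a correction. It says that the block can be chosen to be connected, and this is false in general (Example~\ref{ex:disconnected}). The proof in~\cite{CDHH} finds a connected block of a subgraph, which in $G$ itself is a connected $(<k+1)$-inseparable set. We obtain such a set too.

Section~\ref{sec:terms} fixes our terminology. Section~\ref{sec:average} contains the entire proof of the average degree theorem. Section~\ref{sec:minimum}, which is independent of it, proves the minimum degree theorems of~\cite{CDHH} in their full form, in which the blocks themselves are connected. Section~\ref{sec:examples} gives two examples.

\section{Terminology and background}\label{sec:terms}

Throughout, $G=(V,E)$ is a finite simple graph with $n\ge1$ vertices, average degree $d(G)$ and minimum degree $\delta(G)$. We fix an integer $k\ge1$ and look for $(k+1)$-blocks. (For $k=0$ there is nothing to prove, as the $1$-blocks are the vertex sets of the components.)

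A set $X\sub V$ is \emph{connected} if $G[X]$ is connected. We call $X$ \emph{unsplit} if it meets at most one component of $G-S$ whenever $S\sub V$ and $|S|\le k$. Thus the $(<k+1)$-inseparable sets are the unsplit sets with more than $k$ elements, and each of them extends to a $(k+1)$-block.

An enumeration $v_1,\dots,v_n$ of $V$ is a \emph{maximum adjacency ordering} if, for every~$i$, no vertex after $v_i$ has more neighbours in $\{v_1,\dots,v_{i-1}\}$ than $v_i$ has. To construct one, repeatedly pick an unlisted vertex with as many listed neighbours as possible.

\section{\boldmath Forcing a $k$-block by average degree}\label{sec:average}

Fix a maximum adjacency ordering $v_1,\dots,v_n$ of~$G$, and let $r_i$ be the number of neighbours of $v_i$ in $\{v_1,\dots,v_{i-1}\}$. Cutting the ordering in front of every $v_i$ with $r_i\le k$ partitions $V$ into intervals, its \emph{segments}. Since $r_1=0$, every segment starts with such a vertex. By the definition of the ordering,
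\begin{equation}\label{eq:back}
\text{\em every vertex has at most $k$ neighbours in segments before its own.}
\end{equation}

\begin{lem}\label{lem:segments}
Every segment is connected and unsplit.
\end{lem}

\begin{proof}
Any vertex of a segment other than its first has more than $k$ earlier neighbours. By~\eqref{eq:back}, one of them lies in that segment. So segments are connected.

Now let $S\sub V$ with $|S|\le k$, and put $s_j:=|S\cap\{v_1,\dots,v_{j-1}\}|$. Read the vertices of $G-S$ in order. Call one of them a \emph{switch} if it is the first, or if it lies in a different component of $G-S$ than the one read just before it. We show by induction that
\[
r_j\le s_j\quad\text{for every switch }v_j.
\]
This holds for the first switch, as all its predecessors lie in~$S$. Let $v_j$ be a later switch, and $v_i$ the last switch before it. Among $v_1,\dots,v_{i-1}$, the vertex $v_j$ has at most $r_i\le s_i$ neighbours, by the choice of $v_i$ in the ordering and the induction hypothesis. Each of $v_i,\dots,v_{j-1}$ lies in $S$ or in the component of $G-S$ containing~$v_i$, which does not contain~$v_j$. So $v_j$ has at most $s_j-s_i$ neighbours among these. Adding up gives $r_j\le s_j$.

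As $s_j\le k$, every switch is the first vertex of its segment. Hence no segment meets two components of $G-S$.
\end{proof}

It remains to find a long segment.

\begin{thm}\label{thm:average}
$G$ has a connected unsplit set $I$ of vertices with
\[
|I|>d(G)+1-2k\qquad\text{and}\qquad |I|\ge\delta(G)+1-k.
\]
In particular, if $d(G)\ge 3k-1$ or $\delta(G)\ge 2k$, then $I$ is $(<k+1)$-inseparable, and $G$ has a $(k+1)$-block of size at least $\delta(G)+1-k$.
\end{thm}

\begin{proof}
Let $I$ be a largest segment. It is connected and unsplit by Lemma~\ref{lem:segments}. By~\eqref{eq:back}, and since $v_1$ has no earlier neighbour, fewer than $kn$ edges run between different segments. At most $\frac12(|I|-1)n$ edges lie inside segments. Therefore $d(G)<2k+|I|-1$. Applying~\eqref{eq:back} to $v_n$ gives $\delta(G)\le d(v_n)\le k+|I|-1$. Either of the two degree assumptions thus implies $|I|>k$.
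\end{proof}

Since a maximum adjacency ordering can be computed in linear time~\cite{NI,TY}, so can the set~$I$. The gain from $3k$ to $3k-1$ is incidental: a slightly more careful count in~\cite{CDHH} yields it as well (compare~\cite{Krone}).

\section{\boldmath Forcing a connected $k$-block by minimum degree}\label{sec:minimum}

Theorem~\ref{thm:average} includes the fact that $\delta(G)\ge2k$ forces a $(k+1)$-block, which is attributed in~\cite{CDHH} to Mader and also follows from Henzinger's theorem. Under this assumption, \cite[Theorem~4.2]{CDHH} shows that the block itself can be chosen to be connected. We derive this refinement by uncrossing. The technique goes back to Gomory and Hu~\cite{GH}, and the absorbable sets below play the role of the well-linked sets in, for example,~\cite{Kor}.

For $X\sub V$ let $N(X)$ be the set of vertices outside $X$ with a neighbour in~$X$, and write
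\[
\partial X:=|N(X)|,\qquad N[X]:=X\cup N(X),\qquad X^*:=V\sm N[X].
\]
Note that $\partial(X^*)\le\partial X$ and $X\sub X^{**}$, and that $(X\cup Y)^*=X^*\cap Y^*$. Since $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\sub N[X]\cap N[Y]$, we also have
\begin{equation}\label{eq:submod}
\partial(X\cup Y)+\partial(X\cap Y)\le\partial X+\partial Y.
\end{equation}
Two sets $X,Y$ are \emph{apart} if $Y\sub X^*$, or equivalently $X\sub Y^*$. A \emph{piece} is a non-empty set $X$ with $\partial X\le k$. Every piece has at least $\delta(G)+1-k$ vertices.

\begin{lem}\label{lem:piece}
If $\delta(G)\ge2k$, then some piece is unsplit.
\end{lem}

\begin{proof}
Call $Z\sub V$ \emph{absorbable} if $\partial(D\cup Z)\le\partial D$ or $\partial(D^*\cup Z)\le\partial D$ for every $D\sub V$ with $\partial D\le k$. Let $Z$ be maximal among the absorbable sets with $\partial Z\le k$ and $Z^*\ne\es$; the empty set is one such. Then $Z^*$ is a piece. We first show that
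\begin{equation}\label{eq:apart}
\text{\em no two pieces contained in $Z^*$ are apart.}
\end{equation}

Suppose that the pieces $Y,Y'\sub Z^*$ are apart. We may take both to be minimal pieces. Among the sets $W$ such that one of $Y,Y'$ lies in $W$ and the other in $W^*$, choose one with $\partial W$ minimum. Then $\partial W\le\partial Y\le k$. Both $W\cup Z$ and $W^*\cup Z$ are candidates for $W$ too, so we may assume that $Z\sub W$, and by symmetry that $Y\sub W$. As $W\ne Z$ and $W^*\ne\es$, we obtain a contradiction to the choice of $Z$ if we show that $W$ is absorbable.

So let $\partial D\le k$. Since $|Y|>k$, the piece $Y$ meets some $C\in\{D,D^*\}$. Its minimality gives $\partial(C\cap Y)\ge\partial Y$, and the choice of $W$ gives $\partial((C\cup Y)\cap W)\ge\partial W$. Two applications of~\eqref{eq:submod} now yield
\[
\partial(C\cup W)\le\partial(C\cup Y)\le\partial C\le\partial D.
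\]
This proves~\eqref{eq:apart}.

Choose a piece $X\sub Z^*$ with $|N[X]|$ minimum, and suppose that it is not unsplit. Then there is a set $D$ with $\partial D\le k$ such that $X$ meets both $D$ and~$D^*$. Replacing $D$ with $D\cup Z$ or $D^*\cup Z$, we may assume that $Z\sub D$, and hence $D^*\sub Z^*$. Put $S:=N(X)$ and $T:=N(D)$.

The set $N[X\cap D]$ is a proper subset of $N[X]$, since it avoids $X\cap D^*$. So $X\cap D$ is not a piece, and thus $\partial(X\cap D)>k\ge|T|$. As $N(X\cap D)\sub(S\cap D)\cup(T\sm X^*)$, it follows that
\begin{equation}\label{eq:links}
|T\cap X^*|<|S\cap D|.
\end{equation}
Hence $N(X^*\cap D^*)$, which lies in $(S\sm D)\cup(T\cap X^*)$, is smaller than~$S$. But $X^*\cap D^*$ is contained in $Z^*$ and apart from~$X$, so by~\eqref{eq:apart} it must be empty. Therefore
\[
N[D^*]\ \sub\ V\sm D\ =\ (N[X]\sm D)\cup(T\cap X^*).
\]
By~\eqref{eq:links} this set is smaller than $N[X]$. So the piece $D^*$ contradicts the choice of~$X$.
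\end{proof}

\begin{thm}[{\cite[Theorem~4.2]{CDHH}}]\label{thm:minimum}
If $\delta(G)\ge2k$, then $G$ has a connected $(k+1)$-block with at least $\delta(G)+1-k$ vertices.
\end{thm}

\begin{proof}
Let $X$ be an unsplit piece. Since $|X|\ge\delta(G)+1-k>k$, it extends to a $(k+1)$-block~$B$. As $N(X)$ separates no two vertices of~$B$, the set $X$ is connected and $B\sub N[X]$. So $B$ is connected too.
\end{proof}

We turn to $k$-connected graphs. A \emph{separation} of $G$ is a pair $(A,B)$ of \emph{sides} with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{order} is $|A\cap B|$, and it is \emph{proper} if neither side contains the other. A separation of order $k$ is a \emph{$k$-separation}. If $(A,B)$ and $(C,D)$ are $k$-separations, then $(A\cap C,B\cup D)$ and $(B\cap D,A\cup C)$ are separations whose orders add up to~$2k$: each vertex contributes as much to these two orders as it does to $|A\cap B|+|C\cap D|$.

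The counting in the next proof is that of \cite[Lemmas 4.3 and~4.4]{CDHH}, in the tradition of Mader~\cite{Mader70} and Watkins~\cite{Watkins}. We only observe that, applied directly to a minimal side, it makes the tree-decomposition unnecessary.

\begin{thm}[{\cite[Theorem~4.6]{CDHH}}]\label{thm:connected}
Let $G$ be $k$-connected with $\delta(G)>\frac32k-1$. Unless $V$ is a $(k+1)$-block, $G$ has two connected $(k+1)$-blocks, each with at least $\delta(G)+1$ vertices.
\end{thm}

\begin{proof}
If $V$ is not a $(k+1)$-block, then $G$ has a proper $k$-separation. Every side of a proper $k$-separation has at least $\delta(G)+1>\frac32k$ vertices. Hence the two sides of one such separation contain distinct minimal such sides. So it suffices to show that $A$ is a connected $(k+1)$-block whenever $(A,B)$ is a proper $k$-separation with $A$ minimal.

Suppose that $A$ is not unsplit. Then there is a proper $k$-separation $(C,D)$ such that $A$ lies in neither $C$ nor~$D$. If $(A\cap C,B\cup D)$ has order at most~$k$, it is improper, by the minimality of $A$ and since $G$ is $k$-connected. Otherwise $(B\cap D,A\cup C)$ has order less than $k$ and is improper. So one of these two separations has order at most $k$ and has its first side contained in its second. The same holds for one of $(A\cap D,B\cup C)$ and $(B\cap C,A\cup D)$.

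The first sides of the two separations so found are formed with a common set $U\in\{A,B,C,D\}$. Rename $(A,B)$ and $(C,D)$, up to the order of their sides, as $(U,U')$ and $(P,Q)$. Then $U\cap P\sub U'\cup Q$ and $U\cap Q\sub U'\cup P$, so $U\sm U'\sub P\cap Q$. Moreover, $U\cap P$ and $U\cap Q$ have at most $k$ vertices each. Thus
\[
2k\ \ge\ |U\cap P|+|U\cap Q|\ \ge\ |U|+|U\sm U'|\ =\ 2|U|-k,
\]
which contradicts $|U|>\frac32k$.

So $A$ is unsplit. It is maximally so, and hence a $(k+1)$-block, because $A\cap B$ separates $A\sm B$ from $B\sm A$. The set $A\sm B$ is connected, since $A\cap B$ does not separate it. Every vertex of $A\cap B$ has a neighbour in $A\sm B$, since $G$ is $k$-connected. Hence $A$ is connected.
\end{proof}

The degree bound was used only to bound the size of the sides. If $G$ is $k$-connected and triangle-free with $\delta(G)>k$, then for every proper $k$-separation $(A,B)$ the set $A\sm B$ contains two adjacent vertices, so that $|A|\ge2\delta(G)>\frac32k$. The same proof then gives blocks of size at least $2\delta(G)$, which is \cite[Theorem~4.7]{CDHH}.

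\section{Examples}\label{sec:examples}

Our first example shows that no bound on the average degree can force a connected $(k+1)$-block. In Theorem~\ref{thm:average}, therefore, connectedness can be required of the inseparable set but not of the block around it.

\begin{ex}\label{ex:disconnected}
Let $k\ge3$. Take a large complete graph $K$ and a new vertex~$x$, and join $x$ to $k+1$ distinct vertices of $K$ by paths of length~$2$ with distinct new inner vertices. The average degree tends to infinity with~$|K|$. The inner vertices have degree $2<k$, so they lie in no $(k+1)$-block. The set $V(K)\cup\{x\}$ is unsplit, since any $k$ vertices other than $x$ miss one of the paths. It is thus the only $(k+1)$-block, and $x$ has no neighbour in it.
\end{ex}

Our second example shows that the count in Theorem~\ref{thm:average} is tight.

\begin{ex}
Join a complete graph $K^k$ completely to each of $t$ disjoint further copies of~$K^k$. Listing the central $K^k$ first, and then the other copies one after another, gives a maximum adjacency ordering whose longest segments have exactly $k$ vertices. The average degree tends to $3k-1$ as $t\to\infty$.
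\end{ex}

This graph does have $(k+1)$-blocks, so the example limits only the method. We leave open the question of the least average degree that forces a $(k+1)$-block~\cite[Problem~3]{CDHH}.

\end{document}
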